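\documentclass[11pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Eh}{\widehat{E}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The Crossed Module Invariant of Welded Virtual Knots Via Quandle Colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kauffman and Faria Martins associated an invariant of welded virtual links to a finite group $G$ acting on a finite abelian group $E$, and identified it with the crossed module invariant of the corresponding ribbon tori. We give a short proof of their theorem: both numbers count colourings by one quandle, built from $G$ and the character group of $E$. The argument also covers welded virtual arcs and graphs.
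\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification:} {\it 57K12 (primary), 57K45 (secondary).}

\section{Introduction}

Welded virtual links are virtual links in which a strand may also slide over a virtual crossing; see \cite{FRR,K}. Let $\G=(E,G,\triangleright)$ be a finite automorphic crossed module, that is, a finite group $G$ acting by automorphisms on a finite abelian group $E$. Kauffman and Faria Martins \cite{KFM} count certain labellings of a diagram $D$ by $G\times E$, the ``reduced $\G$-colourings''. Their main result \cite[Theorem 8]{KFM} says that the resulting number $\HH_\G(D)$ is an invariant of welded virtual links, and that it equals $I_\G(T(D))$. Here $T(D)\subset S^4$ is Satoh's tube of $D$, and $I_\G$ is the crossed module invariant of knotted surfaces of \cite{FM}.

Their proof evaluates a movie of the tube at the crossings and extreme points of $D$. Invariance then comes from two substantial theorems: the isotopy invariance of $I_\G$ \cite{FM}, and the invariance of the tube under welded moves \cite{S}. A direct proof is proposed in \cite[Exercise 1]{KFM}. It is a long case check, because the labels depend on a height function and change along over-strands, so that even planar isotopy has to be verified.

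Let us explain how all of this can be avoided. We replace $E$ by its character group $\Eh$. The set $G\times\Eh$ is a quandle, and if $\Col$ denotes the set of colourings by this quandle, then
\[
\HH_\G(D)=\#\Col(D)=\#\Col(T(D))=I_\G(T(D)).
\]
The first equality holds because the two systems of linear equations involved are transposes of each other. It already proves invariance, with no reference to surfaces or height functions. The second is read off from the sheets of the tube. The third is the orthogonality of characters, and holds for every oriented knotted surface. We take only definitions from \cite{KFM,FM}. Neither of the two theorems above is used, and for automorphic $\G$ the first of them is a consequence of our argument.

The quandle is due to Ishii, Iwakiri, Jang and Oshiro \cite{IIJO}. For classical links, Nosaka \cite{N} identified its colourings in terms of twisted cohomology relative to the boundary; our use of characters is a diagrammatic form of Poincar\'e--Lefschetz duality. The second equality is Satoh's observation \cite{S} that the tube preserves the fundamental quandle, and we include the short verification. The region labels in \ref{chars} are the usual shadow colourings \cite{CKS}. Our use of them is close in spirit to the passage from biquandle to quandle colourings of classical and surface links by Ishikawa and Tanaka \cite{IT}. The crossing rule of \cite{KFM} is studied as a welded birack in \cite{BFM}, and for abelian $G$ it is related to a variant of the Alexander module in \cite[3.3]{KFM}. To our knowledge, the first and third equalities are new.

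\section{The Invariant as a Colouring Number}

We write $E$ additively and abbreviate $X\triangleright e$ to $Xe$. The group $\Eh=\mathrm{Hom}(E,\mathbb{R}/\Z)$ is also written additively. Put $\pair{u}{e}=\exp(2\pi i\,u(e))$, and let $G$ act on $\Eh$ so that $\pair{Xu}{Xe}=\pair{u}{e}$. Recall that a finite abelian group has as many characters as elements, and that
\begin{equation}\label{orth}
\sum_{e\in E}\pair{u}{e}=\#E\,\delta(u,0),\qquad
\sum_{u\in \Eh}\pair{u}{e}=\#E\,\delta(e,0).
\end{equation}

\subsection{Welded virtual knots and quandle colourings}

For $q=(X,u)\in G\times\Eh$, let $r_q$ be the affine bijection of $\Eh$ with linear part $X$ which fixes $u$. Define an operation on $G\times \Eh$ by
\[
q*(Y,v)=\big(XYX^{-1},r_q(v)\big),\qquad r_q(v)=u+X(v-u).
\]
An affine map is determined by its linear part and one fixed point, so
\begin{equation}\label{conj}
r_{q*q'}=r_q\,r_{q'}\,r_q^{-1}.
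\end{equation}
Clearly $q*q=q$ and $q'\mapsto q*q'$ is bijective, and (\ref{conj}) gives $q*(q'*q'')=(q*q')*(q*q'')$. Thus $G\times\Eh$ is a quandle \cite{J}, written on the left.

Let $D$ be an oriented virtual link diagram. Its \emph{arcs} are the pieces obtained by cutting at the undercrossings only; an arc may be a circle. At a classical crossing we always write $b$ for the over-arc, $a$ for the under-arc on the right of $b$, and $c$ for the under-arc on its left; see figure \ref{cross}. These three arcs need not be distinct.

\begin{figure}[ht]
\centering
\begin{picture}(260,90)
\put(55,5){\vector(0,1){80}}
\put(10,45){\line(1,0){39}}
\put(61,45){\vector(1,0){39}}
\put(0,43){$c$}\put(104,43){$a$}
\put(59,72){$b_l$}\put(59,10){$b_r$}
\put(24,64){\fbox{$s$}}
\put(205,5){\vector(0,1){80}}
\put(199,45){\vector(-1,0){39}}
\put(211,45){\line(1,0){39}}
\put(150,43){$c$}\put(254,43){$a$}
\put(209,72){$b_r$}\put(209,10){$b_l$}
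\put(174,20){\fbox{$s$}}
\end{picture}
\caption{The two classical crossings. The halves $b_l,b_r$ of the over-strand lie to the left and right of the under-strand. The region marked $s$ lies to the left of both strands.}
\label{cross}
\end{figure}

\begin{Definition}
A colouring of $D$ is a map $C$ from its arcs to $G\times\Eh$ with $C(c)=C(b)*C(a)$ at each classical crossing. The set of colourings is $\Col(D)$. A Wirtinger labelling is a map $\rho$ from the arcs to $G$ with $\rho(c)=\rho(b)\rho(a)\rho(b)^{-1}$ at each classical crossing.
\end{Definition}

The first coordinates of a colouring form a Wirtinger labelling, and we say that the colouring \emph{lifts} it. To work with the opposite Wirtinger convention, exchange ``left'' and ``right'' throughout. This does not affect numbers of colourings, since $(X,u)\mapsto(X^{-1},u)$ carries $*$ to its inverse operation.

\begin{Lemma}\label{welded}
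The number $\#\Col(D)$ is an invariant of welded virtual links.
\end{Lemma}

\begin{proof}
This is the standard argument, valid for any finite quandle \cite{J,FRR,K}. The three quandle axioms say that a colouring passes uniquely through the three Reidemeister moves, unchanged outside the disc of the move. Planar isotopies and virtual moves alter neither the arcs nor the equations. The welded move changes only the order in which an arc passes over two strands, and the equations do not record this order.
\end{proof}

\subsection{Reduced colourings}

Suppose that the height is a Morse function on $D$. Cut $D$ into \emph{segments} at all crossings and extreme points. Here is \cite[Definition 7]{KFM}, with its figures put into words.

\begin{Definition}\label{reduced}
A reduced $\G$-colouring labels the segments by elements of $G\times E$, subject to three rules.
\begin{enumerate}
\item The two segments at an extreme point carry labels $(X,e)$ and $(X,-e)$.
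\item At a virtual crossing each strand keeps its label.
\item If the over-strand and the under-strand carry $(X,e)$ and $(Y,f)$ just below a classical crossing, then just above it they carry, respectively,
\[
(X,\;e+f-X^{\epsilon}f)\quad\text{and}\quad(X^{\epsilon}YX^{-\epsilon},\;X^{\epsilon}f).
\]
Here $\epsilon=1$ if $a$ is the under-arc below the crossing, and $\epsilon=-1$ if $c$ is.
\end{enumerate}
The number of reduced $\G$-colourings is $\HH_\G(D)$.
\end{Definition}

\begin{Theorem}\label{transpose}
We have $\HH_\G(D)=\#\Col(D)$.
\end{Theorem}

\begin{proof}
The first coordinates of a reduced colouring form a Wirtinger labelling $\rho$. We fix $\rho$ and count its lifts of both kinds. Let $D$ have $m$ classical crossings and $n$ arcs. Each classical crossing supplies two arc ends, so exactly $n-m$ arcs are circles.

Think of the label $e$ on a segment as a current $e$ flowing upwards, or equivalently $-e$ flowing downwards. Rules 1 and 2 say that the current is conserved at extreme points and virtual crossings. With $X=\rho(b)$, rule 3 says:
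\begin{quote}
some current $t$ leaves $a$, the current $Xt$ enters $c$, and the difference $t-Xt$ enters $b$.
\end{quote}
Indeed, $t=f$ if $\epsilon=1$, and $t=-X^{-1}f$ if $\epsilon=-1$. Hence the net currents entering the arcs are given by the homomorphism $L\colon E^m\to E^n$ which sends an element $t$, placed at one crossing, to
\[
-t\,[a]+(t-Xt)\,[b]+Xt\,[c],
\]
where $[a]$ marks the coordinate belonging to the arc $a$.

Choose a value of $t$ at every crossing and follow the current along an arc. It can be filled in consistently if and only if the net current entering that arc is zero. There is then one solution if the arc is an interval, and there are $\#E$ if it is a circle. So the number of reduced colourings over $\rho$ is
\[
(\#E)^{n-m}\,\#\ker L=\#\operatorname{coker}L .
\]
This is also the number of characters of $\operatorname{coker}L$, that is, of families $u\in\Eh^{\,n}$ vanishing on the image of $L$. The condition on $u$ is that, at each classical crossing,
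\[
\pair{u_b-u_a}{t}\,\pair{u_c-u_b}{Xt}=1\quad\text{for all }t\in E .
\]
Equivalently $u_c=u_b+X(u_a-u_b)$, which says exactly that $(\rho,u)$ is a colouring.
\end{proof}

\subsection{Colourings of knotted surfaces}\label{surfaces}

A colouring of a broken surface diagram of an oriented knotted surface $\Sigma$ assigns an element of $G\times\Eh$ to each sheet. Along each double curve one requires $C(c)=C(b)*C(a)$, where $b$ is the upper sheet and its normal points from the lower sheet $a$ to the lower sheet $c$. As for any finite quandle, the number $\#\Col(\Sigma)$ of colourings is an isotopy invariant; see \cite{CKS}.

A \emph{movie} of $\Sigma$ is a sequence of oriented classical link diagrams, its \emph{stills}, which begins and ends with the empty diagram. Up to planar isotopy, consecutive stills differ inside a disc by a Reidemeister move, the birth or death of a circle, or a saddle. The stills sweep out a broken surface diagram, and their arcs sweep out its sheets. Thus a colouring of this diagram is a sequence of colourings of the stills in which consecutive terms agree outside the disc of the move.

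The tube $T(D)$ of \cite{S} is drawn by thickening each strand of $D$ to a cylinder, with outward normal. At a virtual crossing the two cylinders miss each other. At a classical crossing the cylinder of the under-strand runs through that of the over-strand, which creates two double circles. It is the lower sheet at the circle on the left of the over-strand. It is the upper sheet at the circle on the right, where it cuts a small disc out of the other cylinder.

\begin{Lemma}[Satoh]\label{tube}
We have $\#\Col(T(D))=\#\Col(D)$.
\end{Lemma}

\begin{proof}
There is one sheet for each arc of $D$, and one small disc for each classical crossing. The colour of a disc occurs only in the equation of its own boundary circle, which determines it uniquely. The other circle at that crossing imposes $C(c)=C(b)*C(a)$.
\end{proof}

\subsection{Crossed module invariants of knotted surfaces}

\subsubsection{The definition of $I_\G$}

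We recall the construction of \cite{FM}, given also in \cite[2.3]{KFM}, for automorphic $\G$ and with scalars extended to $\C$. Let $B$ be an oriented classical link diagram. Its \emph{edges} are the pieces obtained by cutting both strands at every crossing. A \emph{dotted labelling} of $B$ is a Wirtinger labelling $\rho$ together with finitely many dots on the edges, each carrying an element of $E$. The vector space $\V(B)$ is spanned by the dotted labellings, modulo the following relations. Dots slide along edges, dots on one edge may be added together, and a dot $0$ may be erased. At a crossing, with $X=\rho(b)$ and $Z=\rho(c)$:
\begin{itemize}
\item[(U)] a dot $e$ on $a$ may be replaced by a dot $Xe$ on $c$;
\item[(O)] a dot $e$ on $b_l$ may be replaced by a dot $e$ on $b_r$ and a dot $e-Ze$ on $c$.
\end{itemize}
Here $a,c,b_l,b_r$ denote the four edges in figure \ref{cross}. These are the relations $R1$ to $R6$ of \cite{KFM}, with both crossing signs treated together.

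The relations allow all dots to be moved out of the disc of a move, except for those on a dying circle. (For Reidemeister II and III, clear the strands from the top one down. For Reidemeister I, empty the loop using (U).) Once this is done, a move from $B$ to $B'$ acts as follows.
\begin{itemize}
\item \emph{Reidemeister move.} Carry $\rho$ through the move.
\item \emph{Birth.} Sum over all labels $X\in G$ of the new circle.
\item \emph{Death.} Erase the circle and multiply by $\#E\,\delta(e,0)$, where $e$ is the sum of its dots.
\item \emph{Saddle.} The result is $0$ unless $\rho$ agrees on the two strands. If it does, perform the saddle, put dots $e$ and $-e$ on the two new strands, and average over $e\in E$.
\end{itemize}
A movie of $\Sigma$ thus gives a linear map from $\V(\emptyset)=\C$ to itself, which is multiplication by a number $I_\G(\Sigma)$.

\subsubsection{Evaluating dots by characters}\label{chars}

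\begin{Theorem}\label{fourier}
For every movie of an oriented knotted surface $\Sigma$, with any number of components, we have $I_\G(\Sigma)=\#\Col(\Sigma)$.
\end{Theorem}

\begin{proof}
Let $C$ be a colouring of a still $B$. Label the regions of $B$ by elements of $\Eh$: the unbounded region gets $0$, and crossing an edge of colour $q$ from right to left applies $r_q$. This is consistent, because the plane is simply connected and $r_br_a=r_cr_b$ at each crossing, by (\ref{conj}). (We abbreviate $r_{C(b)}$ to $r_b$.) If an edge of colour $(X,u)$ has the label $p$ on its left and $p'$ on its right, define its \emph{weight} to be
\begin{equation}\label{weight}
w=u-p=X(u-p').
\end{equation}
For a dotted labelling $x$ with underlying labelling $\rho$, put
\[
F(x)(C)=\prod_{\text{dots}}\pair{w}{e}\quad\text{if $C$ lifts $\rho$},\qquad F(x)(C)=0\quad\text{otherwise},
\]
where $e$ is the element on the dot and $w$ is the weight of its edge.

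This respects the relations. Only (U) and (O) need checking. Let $s$ be the label of the region marked in figure \ref{cross}. The regions on the left of $c$, $b_l$, $a$, $b_r$ have labels $s$, $s$, $r_b^{-1}s$, $r_c^{-1}s$, respectively. Hence
\[
w_c=r_b(u_a)-s=Xw_a,\qquad
w_{b_l}-w_{b_r}=r_c^{-1}s-s=w_c-Z^{-1}w_c .
\]
Pairing with $e$ gives $\pair{w_a}{e}=\pair{w_c}{Xe}$ and $\pair{w_{b_l}}{e}=\pair{w_{b_r}}{e}\pair{w_c}{e-Ze}$, as required. So $F$ is a linear map from $\V(B)$ to the functions on $\Col(B)$.

Suppose that a move from $B$ to $B'$ takes $x$ to $x'$. We claim that, for every $C'\in\Col(B')$,
\begin{equation}\label{step}
F(x')(C')=\sum_{C}F(x)(C),
\end{equation}
where $C$ runs over the colourings of $B$ which agree with $C'$ outside the disc of the move. For such a $C$ the region labels also agree outside the disc, since they can be computed along paths which avoid it. The dots outside the disc therefore contribute the same factor to both sides, and it remains to look inside.

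\emph{Reidemeister move.} There is exactly one $C$. It lifts $\rho$ if and only if $C'$ lifts the labelling obtained by carrying $\rho$ through the move.

\emph{Birth.} There is exactly one $C$, and $C'$ selects one term of the sum over $X$.

\emph{Death.} The circle has a colour $(X,u)$, with $X$ fixed by $\rho$ and $u$ free. The label of the surrounding region does not depend on $u$, so by (\ref{weight}) the weight $w$ runs once through $\Eh$. The sum contributes $\sum_w\pair{w}{e}=\#E\,\delta(e,0)$, by (\ref{orth}).

\emph{Saddle.} Both sides vanish unless $C'$ gives the two new strands colours $(X,u_1)$ and $(X,u_2)$ with the same $X$. These strands are antiparallel, so the region between them is on the left of both or on the right of both. By (\ref{weight}), $w_1-w_2$ is $u_1-u_2$ or $X(u_1-u_2)$. The two new dots therefore contribute
\[
\frac{1}{\#E}\sum_{e\in E}\pair{w_1-w_2}{e}=\delta(u_1,u_2).
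\]
On the other side, $C$ exists precisely when $u_1=u_2$, and it is then unique.

This proves (\ref{step}). On the empty diagram $F$ is the identity of $\C$. Applying (\ref{step}) along the movie shows that $I_\G(\Sigma)$ is the number of sequences of colourings of the stills in which consecutive terms agree outside the discs. By \ref{surfaces}, this is $\#\Col(\Sigma)$.
\end{proof}

In particular, for automorphic $\G$, the number $I_\G(\Sigma)$ is an isotopy invariant, and depends only on the fundamental quandle of $\Sigma$.

\subsubsection{The case of tubes}

We can now deduce the main theorem of \cite{KFM}.

\begin{Theorem}[Kauffman--Faria Martins]\label{main}
Let $\G$ be a finite automorphic crossed module, and let $D$ be an oriented virtual link diagram on which the height is a Morse function. Then $\HH_\G(D)$ depends only on the welded virtual link represented by $D$, and
\[
\HH_\G(D)=I_\G(T(D)).
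\]
\end{Theorem}

\begin{proof}
By Theorem \ref{transpose}, $\HH_\G(D)=\#\Col(D)$, which is invariant by Lemma \ref{welded}. By Lemma \ref{tube} and Theorem \ref{fourier}, $\#\Col(D)=\#\Col(T(D))=I_\G(T(D))$.
\end{proof}

\subsubsection{The case of welded virtual arcs and graphs}

Let $K$ be a virtual diagram which may also have free ends and other vertices. In a reduced $\G$-colouring, the segments at a vertex have the same label in $G$, and the current is conserved there; in particular it is $0$ at a free end. The tube is capped off at free ends, and its cylinders are joined at the other vertices. We still cut only at undercrossings to form the ``arcs'', which are now connected graphs, and define $\Col(K)$ as before.

In \cite[Theorems 9 and 17]{KFM}, $\HH_\G(K)$ is the number of reduced colourings multiplied by a power of $\#E$. Each vertex or extreme point contributes to the exponent $1$ minus the number of segments leaving it upwards. So the exponent is the Euler characteristic $\chi(K)$ of the underlying abstract graph.

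\begin{Theorem}\label{graphs}
With this normalisation, $\HH_\G(K)=\#\Col(K)=I_\G(T(K))$.
\end{Theorem}

\begin{proof}
Follow the proof of Theorem \ref{transpose}. On a connected graph with first Betti number $k$, prescribed sources of total zero are realised by exactly $(\#E)^k$ currents: choose the current freely off a spanning tree. So there are $(\#E)^\beta\,\#\ker L$ reduced colourings over $\rho$, where $\beta$ is the sum of the first Betti numbers of the arcs. Each of the $m$ cuts raises the Euler characteristic by one, so $n-\beta=\chi(K)+m$. Multiplying by $(\#E)^{\chi(K)}$ therefore gives $(\#E)^{n-m}\,\#\ker L=\#\operatorname{coker}L$, as before. The proof of Lemma \ref{tube} is unchanged, and Theorem \ref{fourier} applies to $T(K)$.
\end{proof}

\section{Examples}

We recover the infinite family of \cite[3.10]{KFM}, which shows that $\HH_\G$ is not determined by the knot group.

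For a positive odd integer $n$, let $P_n$ be the standard diagram of the $(2,2n)$-torus link. Let $P_n'$ be obtained by cutting one component open. Every arc of $P_n$ has exactly one overcrossing, so the effect of the cut is to discard one crossing equation. Any one Wirtinger relation of a classical diagram follows from the others. Hence $P_n$ and $P_n'$ have the same knot group, with the same meridians.

In \cite{KFM}, $c_1(P_n')$ is a welded virtual link whose tube is $T(P_n')$ with a trivial $1$-handle added to the spherical component. The handle can be drawn within one sheet, so it changes neither the group nor the colourings. Thus $P_n$ and $c_1(P_n')$ have isomorphic knot groups, and $\HH_\G(c_1(P_n'))=\#\Col(P_n')$.

Let $\A$ be given by $G=\{\pm1\}$ acting on $E=\Z_3$ by multiplication. A colour $(1,u)$ acts trivially, and $(-1,u)$ acts by the reflection $v\mapsto 2u-v$. Each component has a constant sign, and there are three cases.
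\begin{enumerate}
\item If both signs are $+$, each component has a constant colour. This gives $9$ colourings of either diagram.
\item If both signs are $-$, we are counting homomorphisms to $S_3$ which send meridians to transpositions. Their number $N$ is the same for both diagrams. It is the number of Fox $3$-colourings of $P_n$, namely $9$ if $3\mid n$ and $3$ otherwise.
\item If the signs differ, the negative component has a constant colour $(-1,u)$, and the colour $(1,v)$ of the positive component is reflected $n$ times. Since $n$ is odd, a closed positive component forces $v=2u-v$, that is $v=u$, which leaves $3$ colourings. An open positive component imposes no condition, which leaves $9$.
\end{enumerate}
Therefore, for every positive odd $n$,
\[
\HH_\A(P_n)=15+N,\qquad \HH_\A(c_1(P_n'))=21+N .
\]
So the single crossed module $\A$ separates all of these pairs. For $n=1$ we get the values $18$ and $24$ found in \cite{KFM} for the classical and virtual Hopf links, and for $n=3$ the values $24$ and $30$ found there for $P$ and $c_1(P')$.

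\end{document}
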